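\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Lev}{\mathcal L}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\head}[1]{\bigskip\bigskip\noindent{\large #1}\par\nopagebreak\medskip}
\newcommand{\lead}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1}\ {\sl #2}\par\medskip}
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}

\title[A DIRECT PROOF OF SMOOTH APPROXIMATION]{A DIRECT PROOF OF SMOOTH APPROXIMATION\\
FOR PLURISUBHARMONIC FUNCTIONS\\ ON ALMOST COMPLEX MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf Abstract}
\smallskip
{\narrower\noindent
Harvey, Lawson and Pli\'s proved that on a $J$-pseudoconvex almost complex manifold every
$J$-plurisubharmonic function is the limit of a decreasing sequence of smooth strictly
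$J$-plurisubharmonic functions. This note gives a short direct proof. On compact sets the
approximating functions come from one explicit integral, whose Levi form is estimated by a change
of variables and Jensen's inequality. From almost complex analysis we need only the classical
existence of small $J$-holomorphic discs. The obstacle problem, the Monge--Amp\`ere equation and
Richberg's theorem are not used.\par}

\bigskip
\centerline{\bf Table of Contents}
\smallskip

\noindent 1. Introduction.

\noindent 2. Moving Points along Holomorphic Discs.

\noindent 3. Smooth Approximation on Compact Sets.

\noindent 4. Strict Smooth Approximation on $J$-Pseudoconvex Manifolds.

\noindent Appendix A. Families of Discs.

\head{1. Introduction.}

Let $(X,J)$ be a smooth almost complex manifold of real dimension $2n$. An upper semi-continuous
function $u:X\to[-\infty,\infty)$ is {\bf $J$-plurisubharmonic}, written $u\in\PSH(X,J)$, if
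$u\circ f$ is subharmonic (possibly $\equiv-\infty$) for every $J$-holomorphic disc $f$ in $X$.
For $C^2$ functions this means $i\partial\bar\partial u\ge0$. The viscosity and distributional
definitions are known to give the same theory ([15], [10]), and we shall work only with discs.

A $C^2$ function is {\bf strictly} $J$-plurisubharmonic if $i\partial\bar\partial u>0$
everywhere. One calls $X$ {\bf $J$-pseudoconvex} if some smooth strictly $J$-plurisubharmonic
function $\rho$ is an exhaustion, i.e., has compact sublevel sets. (Asking only for
$\rho\in C^2$ is equivalent, by approximation in the strong $C^2$ topology.)

Our purpose is to give an elementary proof of the following theorem of Harvey, Lawson and
Pli\'s [11].

\stmt{THEOREM 4.1. (Strict Smooth Approximation).}{On a $J$-pseudoconvex manifold $(X,J)$, every
$u\in\PSH(X,J)$ is the pointwise limit of a decreasing sequence of strictly $J$-plurisubharmonic
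functions $u_j\in C^\infty(X)$.}

Small coordinate balls are $J$-pseudoconvex, so local approximation on an arbitrary almost complex
manifold is a special case (Corollary 4.2). Some global hypothesis is needed even for domains in
$\C^n$ (see [8]). For integrable $J$ the theorem is classical (see [9]).

The earlier proofs for general $J$ have two stages. First, $u$ is approximated by continuous
functions, namely by the largest plurisubharmonic minorants of continuous obstacles. Pli\'s [18]
did this locally in complex dimension 2, using Kuzman's version of Poletsky's theorem on disc
envelopes. In [11] it is done in all dimensions with the viscosity theory of the Dirichlet problem.
Bertrand and Kuzman [1] have since extended the disc envelope theorem, and with it the approach of
[18], to all dimensions. Second, the continuous functions are smoothed by Pli\'s's almost complex
Richberg theorem [17] (see also [12]). That theorem rests on the smooth solvability of the
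Dirichlet problem for the almost complex Monge--Amp\`ere equation [16].

Here both stages are replaced by a formula. Embed $X$ in $\R^N$, let $\mu$ be normalized volume on
a large compact set $L\subset X$, and put
\[
w(x)=\frac1k\,\log\int_L\frac{e^{ku(y)}}{(1+t\|x-y\|^2)^{k\delta}}\,d\mu(y).
\tag{1.1}
\]
This function is smooth. We show that on a compact subset of $\Int L$ its Levi form is bounded
below by $-C(\delta+1/k)$, where $C$ depends neither on $u$ nor on $t$ (Lemma 3.3). Hence $t$ is
free to be taken large, and then $k$, so as to bring $w$ close to $u$. A small multiple of $\rho$
restores positivity, and a regularized maximum with $\rho-j$ gives a global function.

\lead{Remark. (Sources of the Ideas).} Formula (1.1) is a sup-convolution in which the supremum
has been softened to an $L^k$-norm. Moving $x$ and $y$ simultaneously is the doubling of variables
familiar from viscosity theory [3], and nearby discs are compared in a similar spirit in [18].
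A logarithmic term which costs only $O(\delta)$ in positivity appears in Kiselman's Legendre
transform [13], as used by Demailly [5]. The normalization $\frac1k\log$, with loss $O(1/k)$,
appears in Demailly's Bergman kernel approximation [4]. For integrable $J$, approximation with a
small loss of positivity, as in Theorem 3.1, is known from [4], [5] and [2]. The use of $\rho-j$
near infinity is taken from [18] and [11]. What is new, as far as we know, is the use of (1.1)
and the estimate of Lemma 3.3.

\head{2. Moving Points along Holomorphic Discs.}

For a $C^2$ function $w$ and a tangent vector $\xi$, set
$\Lev w(\xi)=dd^cw(\xi,J\xi)$, where $d^cw=-dw\circ J$. Up to a positive constant, this
{\bf Levi form} is the hermitian form of $i\partial\bar\partial w$. For a disc $f(\zeta)$ we write
$f'=\partial f/\partial(\operatorname{Re}\zeta)$. If $f$ is $J$-holomorphic, then
$f^*d^cw=d^c(w\circ f)$, and applying $d$ gives
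\[
\Delta(w\circ f)(0)=\Lev w(f'(0)).
\tag{2.1}
\]

We need the following classical result [14] (see also [7, \S2]). Its short proof is recalled in
Appendix A.

\stmt{THEOREM 2.1. (Nijenhuis--Woolf).}{Take coordinates in $\C^n$ centered at $p\in X$, with
$J(p)=i$. For some $r>0$ there is a $C^3$ map $(\zeta,y,\xi)\mapsto f_{y,\xi}(\zeta)$ into the
coordinate chart, defined near $\{|\zeta|\le r,\ |y|\le r,\ |\xi|\le1\}$, such that each
$f_{y,\xi}$ is $J$-holomorphic, $f_{y,\xi}(0)=y$ and $f'_{y,\xi}(0)=\xi$.}

A cut-off turns these discs into diffeomorphisms of $X$.

\stmt{Lemma 2.2.}{Let $W$ be a neighborhood of $p\in X$. There are a coordinate ball
$U\subset\subset W$ about $p$, a number $r_0>0$, and maps $G^\xi_\zeta:X\to X$, defined for
$|\zeta|\le r_0$ and unit vectors $\xi\in\C^n$, such that $G^\xi_\zeta(y)$ is of class $C^3$ in
$(\zeta,\xi,y)$ and:

{\rm(a)} for every $y\in X$, the map $\zeta\mapsto G^\xi_\zeta(y)$ is a $J$-holomorphic disc
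with center $y$;

{\rm(b)} for $y\in U$, the derivative of this disc at $0$ is $\xi$;

{\rm(c)} each $G^\xi_\zeta$ is a diffeomorphism of $X$ which is the identity outside $W$.}

\noindent{\bf Proof.} Shrink $r$ so that $B=\{|y|<r\}$ is relatively compact in $W$ and in the
chart. Choose $\theta\in C_0^\infty(B)$ with $0\le\theta\le1$ and $\theta=1$ on a smaller ball
$U$ about $p$. Set
\[
G^\xi_\zeta(y)=f_{y,\xi}(\theta(y)\zeta)\ \ \text{for }y\in B,
\qquad G^\xi_\zeta(y)=y\ \ \text{for }y\notin B.
\]
The regularity, (a) and (b) are immediate. In coordinates, $G^\xi_\zeta-\mathrm{id}$ is supported
in $\operatorname{supp}\theta$ and vanishes for $\zeta=0$. So for $|\zeta|\le r_0$, with $r_0$
small, its $y$-derivative has norm at most $\frac12$ for all $\xi$. Extended by the identity,
$G^\xi_\zeta$ is then a diffeomorphism of $\C^n$. It fixes each point outside $B$, so it maps $B$
onto $B$. This gives (c).\done

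The next fact is known (cf. [10]). It follows quickly from Lemma 2.2.

\stmt{Lemma 2.3.}{If $u\in\PSH(X,J)$ and $u\le c$ almost everywhere near $p$, then $u(p)\le c$.}

\noindent{\bf Proof.} Let $\xi_1,\dots,\xi_n$ be the standard basis of $\C^n=T_pX$, and put
\[
F(z_1,\dots,z_n)=G^{\xi_n}_{z_n}\circ\cdots\circ G^{\xi_1}_{z_1}(p).
\]
By (a) and (b), $dF$ is the identity at $0$. Hence $F$ is a diffeomorphism on a small polydisc $P$
centered at $0$, and $u\circ F\le c$ almost everywhere on $P$. By (a) we may apply the sub-mean
value inequality in $z_1$, then in $z_2$, and so on. This shows that $u(p)$ is at most the average
of $u\circ F$ over $P$.\done

\head{3. Smooth Approximation on Compact Sets.}

No pseudoconvexity is assumed in this section. By Whitney's theorem we regard $X$ as a smooth
submanifold of $\R^N$. The embedding need have no relation to $J$. We write $\|\cdot\|$ for the
euclidean norm of $\R^N$ and give $X$ the induced riemannian metric.

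\stmt{THEOREM 3.1. (Approximation with Small Loss of Positivity).}{Let $u\in\PSH(X,J)$, let
$K\subset X$ be compact, and let $g\in C(K)$ satisfy $u<g$ on $K$. For each $\epsilon>0$ there is
a function $w\in C^\infty(X)$ such that
\[
u<w<g\ \ \text{on }K\qquad\text{and}\qquad
\Lev w(\xi)\ge-\epsilon\|\xi\|^2\ \ \text{for }\xi\in T_xX,\ x\in K.
\]}

\stmt{COROLLARY 3.2.}{Suppose in addition that $X$ carries a smooth strictly $J$-plurisubharmonic
function $\rho$. Then there is $v\in C^\infty(X)$, strictly $J$-plurisubharmonic near $K$, with
$u<v<g$ on $K$.}

\noindent{\bf Proof of Corollary 3.2.} We may assume $\rho\ge0$ on $K$. Since $g-u$ is positive and
lower semi-continuous on $K$, there is $\sigma>0$ with $u<g-\sigma\rho$ on $K$. Take $\epsilon>0$
with $\epsilon\|\xi\|^2<\sigma\Lev\rho(\xi)$ for all $\xi\ne0$ over $K$. Apply Theorem 3.1 to
$g-\sigma\rho$ and set $v=w+\sigma\rho$.\done

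To prove the theorem, fix a compact set $L\subset X$ with $K\subset\Int L$. Let $\mu$ be the
riemannian volume on $L$, normalized to have mass 1. For $u\in\PSH(X,J)$ bounded on $L$, and for
$\delta,t,k>0$, put
\[
\phi_t(x,y)=u(y)-\delta\log(1+t\|x-y\|^2),\qquad
w_k(x)=\frac1k\log\int_Le^{k\phi_t(x,y)}\,d\mu(y).
\]
Thus $w_k$ is the function (1.1). Differentiation under the integral sign shows that
$w_k\in C^\infty(X)$.

\stmt{Lemma 3.3. (The Levi Form Estimate).}{There is a constant $C>0$, independent of $u$,
$\delta$, $t$ and $k$, such that
\[
\Lev w_k(\xi)\ge-C\Big(\delta+\frac1k\Big)\|\xi\|^2
\qquad\text{for }\xi\in T_xX,\ x\in K.
\]}

\noindent{\bf Proof.} Apply Lemma 2.2 at a point $p\in K$, with $W=\Int L$. Finitely many of the
resulting balls $U$ cover $K$, and on each of them $|\xi|$ and $\|\xi\|$ are comparable. So it is
enough to treat $x\in U$ and $|\xi|=1$. Write $G_\zeta=G^\xi_\zeta$ and $w=w_k$.

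By (c), $G_\zeta$ maps $L$ onto itself. Let $\Jac G_\zeta>0$ be its Jacobian with respect to
riemannian volume. Substituting $G_\zeta y$ for $y$ in the integral gives
\[
e^{kw(G_\zeta x)}=\int_Le^{k[u(G_\zeta y)+h(\zeta,y)]}\,d\mu(y),
\tag{3.1}
\]
where
\[
h(\zeta,y)=\frac1k\log\Jac G_\zeta(y)-\delta\log\big(1+t\|G_\zeta x-G_\zeta y\|^2\big).
\]
By (3.1) at $\zeta=0$, the measure $d\nu(y)=e^{k[u(y)+h(0,y)-w(x)]}\,d\mu(y)$ has mass 1. Divide
(3.1) by $e^{kw(x)}$ and apply Jensen's inequality for $\nu$. The result is
\[
w(G_\zeta x)-w(x)\ \ge\ \int_L\big[u(G_\zeta y)-u(y)\big]\,d\nu(y)
+\int_L\big[h(\zeta,y)-h(0,y)\big]\,d\nu(y).
\]
Average this over the circle $|\zeta|=s$. By (a) and Fubini's theorem, the first integral has
non-negative average. The left side and the second integral are $C^2$ functions of $\zeta$ which
vanish at $0$. Dividing by $s^2/4$, letting $s\to0$, and using (2.1) and (b), we obtain
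\[
\Lev w(\xi)\ \ge\ \int_L\Delta_\zeta h(0,y)\,d\nu(y).
\tag{3.2}
\]

It remains to bound $\Delta_\zeta h(0,y)$ from below. The function $\log\Jac G^\xi_\zeta(y)$ is
$C^2$ in $(\zeta,\xi,y)$. By compactness its Laplacian at $\zeta=0$ is at least $-A_1$, with $A_1$
independent of $\xi$ and $y\in L$.

For the other term put $D(\zeta)=G_\zeta x-G_\zeta y\in\R^N$, so that $D(0)=x-y$. The first and
second $\zeta$-derivatives of $G^\xi_\zeta(y)\in\R^N$ at $\zeta=0$ are $C^1$ functions of
$(\xi,y)$. They are therefore Lipschitz in $y$ on the compact set $L$, uniformly in $\xi$. Hence
there is a constant $A_2$, independent of $x$, $y$ and $\xi$, such that
\[
\|\nabla D\|\le A_2\|D\|\quad\text{and}\quad\|\Delta D\|\le A_2\|D\|
\qquad\text{at }\zeta=0.
\]
Since $\Delta\log q\le\Delta q/q$ for any positive $C^2$ function $q$, at $\zeta=0$ we have
\[
\Delta\log(1+t\|D\|^2)\ \le\
\frac{2t\big(\|\nabla D\|^2+\langle D,\Delta D\rangle\big)}{1+t\|D\|^2}
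\ \le\ 2(A_2^2+A_2),
\]
whatever the value of $t$. Thus $\Delta_\zeta h(0,y)\ge-A_1/k-2(A_2^2+A_2)\delta$, and the lemma
follows from (3.2).\done

\noindent{\bf Proof of Theorem 3.1.} Replacing $u$ by $\max\{u,c\}$ for a constant
$c<\min_Kg$, we may assume that $u$ is bounded on $L$. Choose $\eta>0$ with $u<g-\eta$ on $K$, and
set $\delta=\epsilon/(2C)$. We now choose $t$ and then $k$. Both times we use the fact that a
decreasing family of compact sets with empty intersection has an empty member.

The sets
\[
\{(x,y)\in K\times L:\ \phi_t(x,y)\ge g(x)-\eta\}
\]
are compact, since $\phi_t$ is upper semi-continuous, and they decrease as $t$ increases. Their
intersection is empty, because $\phi_t(x,y)\to-\infty$ for $y\ne x$, while
$\phi_t(x,x)=u(x)<g(x)-\eta$. Fix $t$ for which the set is empty. Since $\mu$ has mass 1,
\[
w_k<g-\eta\quad\text{on }K,\ \text{ for every }k.
\tag{3.3}
\]

Next, $e^{w_k(x)}$ is the $L^k(\mu)$-norm of $e^{\phi_t(x,\cdot)}$. So as $k\to\infty$, $w_k(x)$
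increases to the essential supremum $m(x)$ of $\phi_t(x,\cdot)$ on $L$. Let $x\in K$ and $c'>m(x)$.
The logarithmic term in $\phi_t(x,y)$ tends to $0$ as $y\to x$, so $u\le c'$ almost everywhere near
$x$. By Lemma 2.3, $u(x)\le c'$. Thus $m\ge u$ on $K$, and the compact sets
$\{x\in K: w_k(x)\le u(x)-\eta\}$ decrease to the empty set. Fix $k\ge1/\delta$ so large that
\[
w_k>u-\eta\quad\text{on }K.
\tag{3.4}
\]
By (3.3), (3.4) and Lemma 3.3, the function $w=w_k+\eta$ has the required properties.\done

\head{4. Strict Smooth Approximation on $J$-Pseudoconvex Manifolds.}

We recall the regularized maximum (cf. [6], and [19], [17] for almost complex manifolds). Given
$\epsilon>0$, take a smooth convex function $\lambda$ on $\R$ with $|s|\le\lambda(s)\le|s|+\epsilon$
for all $s$, and $\lambda(s)=|s|$ for $|s|\ge\epsilon$. Put
$M_\epsilon(a,b)=\frac12\big(a+b+\lambda(a-b)\big)$. Then
\[
\max\{a,b\}\le M_\epsilon(a,b)\le\max\{a,b\}+\epsilon,
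\]
and $M_\epsilon(a,b)=b$ when $b\ge a+\epsilon$. For smooth functions $a$ and $b$, formula (2.1)
and the convexity of $\lambda$ give
\[
\Lev M_\epsilon(a,b)\ge\tfrac12(1+\lambda')\,\Lev a+\tfrac12(1-\lambda')\,\Lev b .
\]
As $|\lambda'|\le1$, the function $M_\epsilon(a,b)$ is strictly $J$-plurisubharmonic wherever $a$
and $b$ both are.

\stmt{THEOREM 4.1. (Strict Smooth Approximation).}{On a $J$-pseudoconvex manifold $(X,J)$, every
$u\in\PSH(X,J)$ is the pointwise limit of a decreasing sequence of strictly $J$-plurisubharmonic
functions $u_j\in C^\infty(X)$.}

\noindent{\bf Proof.} Since $u$ is upper semi-continuous, there are continuous functions $g_j>u$
with $g_j\downarrow u$. Let $\rho$ be a smooth strictly $J$-plurisubharmonic exhaustion with
$\min\rho=0$. The function $s+\max_{\{\rho\le s\}}g_1$ is non-decreasing on $[0,\infty)$, so it lies
below a smooth convex function $\chi(s)$ with $\chi'>0$. Then $\chi\circ\rho$ is strictly
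$J$-plurisubharmonic and $\chi\circ\rho-g_1\ge\rho$. Replacing $\rho$ by $\chi\circ\rho$, we may
assume that each of the sets
\[
K_j=\{\rho-j\le g_1+1\}
\]
is compact.

Start with the continuous function $u_0=\max\{g_1,\rho\}$. We construct smooth strictly
$J$-plurisubharmonic functions $u_1,u_2,\dots$ such that, on all of $X$,
\[
u<u_j\le u_{j-1}\qquad\text{and}\qquad
\rho-j\le u_j\le\max\{g_j,\rho-j\}+\frac1j .
\tag{4.1}
\]
This will prove the theorem, since the last expression tends to $u$ at every point.

Suppose $u_{j-1}$ is given. It is continuous, $u_{j-1}>u$, and $u_{j-1}\ge\rho-j+1$. Corollary 3.2
provides $v\in C^\infty(X)$, strictly $J$-plurisubharmonic near $K_j$, with
\[
u<v<\min\{g_j,u_{j-1}\}\quad\text{on }K_j.
\]
By compactness there is $0<\epsilon\le1/j$ with $\max\{v,\rho-j\}+\epsilon\le u_{j-1}$ on $K_j$.
Define
\[
u_j=M_\epsilon(v,\rho-j)\ \ \text{on }K_j,\qquad u_j=\rho-j\ \ \text{on }X\setminus K_j.
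\]
On $\partial K_j$ we have $\rho-j=g_1+1>v+\epsilon$, so $u_j=\rho-j$ near $\partial K_j$. Hence
$u_j$ is smooth and strictly $J$-plurisubharmonic on $X$. On $K_j$, (4.1) follows from the choice of
$v$ and $\epsilon$. Off $K_j$ it follows from $u<g_1<\rho-j<u_{j-1}$.\done

As in [11], the local statement follows.

\stmt{COROLLARY 4.2. (Local Approximation).}{In any almost complex manifold, the conclusion of
Theorem 4.1 holds on all sufficiently small coordinate balls about a given point.}

\noindent{\bf Proof.} In coordinates $z$ centered at the point, (2.1) shows that $|z|^2$ has
positive Levi form at $0$, and hence near $0$. So for small $r$ the function $-\log(r^2-|z|^2)$ is
a strictly $J$-plurisubharmonic exhaustion of $\{|z|<r\}$.\done

\lead{Remark 4.3. (Richberg's Theorem).} Corollary 3.2 also removes the Monge--Amp\`ere equation
from the proof of the Richberg theorem in [17], where it enters only through Lemma 3.3 of that
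paper. There $u$ is continuous and strictly $J$-plurisubharmonic, $\Omega$ is a strictly
pseudoconvex domain, and $K\subset\Omega$ is compact. One needs a smooth strictly
$J$-plurisubharmonic $v$ with $v>u$ on $K$ and $v<u$ on $\partial\Omega$. Take
$\varphi\in C_0^\infty(X)$ equal to $1$ on $K$ and to $-1$ on $\partial\Omega$. By strictness,
$u+\sigma\varphi$ is $J$-plurisubharmonic near $\overline\Omega$ for some $\sigma>0$. Corollary 3.2,
applied in a neighborhood of $\overline\Omega$, gives $v$ with
$u+\sigma\varphi<v<u+\sigma\varphi+\sigma$ on $\overline\Omega$, as required.

\head{Appendix A. Families of Discs.}

For completeness we recall the standard proof of Theorem 2.1 (cf. [7, \S2]). In coordinates with
$J(0)=i$, a disc near $0$ is $J$-holomorphic exactly when
\[
f_{\bar\zeta}+Q(f)\,\overline{f_\zeta}=0,
\]
where $Q$ is a smooth matrix function with $Q(0)=0$. On the closed unit disc the Cauchy--Green
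operator $T$ is a bounded map $C^{2,1/2}\to C^{3,1/2}$ with $\partial_{\bar\zeta}T=\mathrm{id}$.
Hence
\[
\Psi(f)=f+T\big(Q(f)\,\overline{f_\zeta}\big)
\]
is a smooth map from a neighborhood of $0$ in $C^{3,1/2}$ to $C^{3,1/2}$, and $f$ is
$J$-holomorphic if and only if $\Psi(f)$ is holomorphic. We have $\Psi(0)=0$, and
$d\Psi_0=\mathrm{id}$ because $Q(0)=0$. By the inverse function theorem, for small $a,b\in\C^n$ the
maps $f=\Psi^{-1}(a+b\zeta)$ are $J$-holomorphic discs which depend smoothly on $(a,b)$ as elements
of $C^{3,1/2}$. In particular they are jointly $C^3$ in $(\zeta,a,b)$. (Each disc is smooth in the
interior, by elliptic regularity.)

The differential of $(a,b)\mapsto(f(0),f'(0))$ at the origin is the identity. So we may take
$y=f(0)$ and $\xi=f'(0)$ as parameters, and call the resulting family $\tilde f_{y,\xi}$. For a
small fixed $\kappa>0$, the discs
$f_{y,\xi}(\zeta)=\tilde f_{y,\kappa\xi}(\zeta/\kappa)$ satisfy Theorem 2.1.\done

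\bigskip
\centerline{\large References}
\medskip
{\small\parindent=0pt\parskip=4pt

[1] F. Bertrand and U. Kuzman, {\sl On the envelope of Poisson functional on almost complex
manifolds}, arXiv:2311.04317.

[2] Z. B\l ocki and S. Ko\l odziej, {\sl On regularization of plurisubharmonic functions on
manifolds}, Proc. Amer. Math. Soc. {\bf135} (2007), 2089--2093.

[3] M. G. Crandall, H. Ishii and P.-L. Lions, {\sl User's guide to viscosity solutions of second
order partial differential equations}, Bull. Amer. Math. Soc. (N.S.) {\bf27} (1992), 1--67.

[4] J.-P. Demailly, {\sl Regularization of closed positive currents and intersection theory},
J. Algebraic Geom. {\bf1} (1992), 361--409.

[5] J.-P. Demailly, {\sl Regularization of closed positive currents of type $(1,1)$ by the flow of a
Chern connection}, in ``Contributions to Complex Analysis and Analytic Geometry'', Vieweg, 1994,
105--126.

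[6] J.-P. Demailly, {\sl Complex Analytic and Differential Geometry}, online book, Chapter I, \S5.

[7] K. Diederich and A. Sukhov, {\sl Plurisubharmonic exhaustion functions and almost complex Stein
structures}, Michigan Math. J. {\bf56} (2008), 331--355.

[8] J. E. Forn\ae ss, {\sl Plurisubharmonic functions on smooth domains}, Math. Scand. {\bf53}
(1983), 33--38.

[9] J. E. Forn\ae ss and R. Narasimhan, {\sl The Levi problem on complex spaces with
singularities}, Math. Ann. {\bf248} (1980), 47--72.

[10] F. R. Harvey and H. B. Lawson, Jr., {\sl Potential theory on almost complex manifolds},
Ann. Inst. Fourier {\bf65} (2015), 171--210.

[11] F. R. Harvey, H. B. Lawson, Jr. and S. Pli\'s, {\sl Smooth approximation of plurisubharmonic
functions on almost complex manifolds}, Math. Ann. {\bf366} (2016), 929--940. arXiv:1411.7137.

[12] F. R. Harvey, H. B. Lawson, Jr. and S. Pli\'s, {\sl The Richberg technique for subsolutions},
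Comm. Anal. Geom. {\bf28} (2020), 1787--1806.

[13] C. O. Kiselman, {\sl Densit\'e des fonctions plurisousharmoniques}, Bull. Soc. Math. France
{\bf107} (1979), 295--304.

[14] A. Nijenhuis and W. B. Woolf, {\sl Some integration problems in almost-complex and complex
manifolds}, Ann. of Math. {\bf77} (1963), 424--489.

[15] N. Pali, {\sl Fonctions plurisousharmoniques et courants positifs de type $(1,1)$ sur une
vari\'et\'e presque complexe}, Manuscripta Math. {\bf118} (2005), 311--337.

[16] S. Pli\'s, {\sl The Monge--Amp\`ere equation on almost complex manifolds}, Math. Z. {\bf276}
(2014), 969--983.

[17] S. Pli\'s, {\sl Monge--Amp\`ere operator on four dimensional almost complex manifolds},
arXiv:1305.3461.

[18] S. Pli\'s, {\sl On the regularization of $J$-plurisubharmonic functions}, C. R. Acad. Sci.
Paris, Ser. I {\bf353} (2015), 17--19.

[19] A. Sukhov, {\sl Regularized maximum of strictly plurisubharmonic functions on an almost complex
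manifold}, arXiv:1303.5312.
\par}

\end{document}
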